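# General Symmetric Representations of Quivers

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $(Q,\sigma)$ be a symmetric quiver without oriented cycles, of any representation type. We compare a general orthogonal or symplectic representation $W$ with a general ordinary representation of the same dimension. We prove that the nilpotent cone in $\operatorname{Ext}^1_Q(W,W)^*$ has dimension at most an explicit linear function of $\underline{\dim}\,W$. This function is zero when all forms on fixed vertices and fixed arrows are symmetric, and then $W$ is very stable. In that case $W$ has the subrepresentations, the canonical decomposition and the cluster character of a general ordinary representation. Moreover the weights of symmetric semi-invariants are described, up to a factor $2$, by Schofield's recursive inequalities.

**Contents**

Introduction · 1 Main results · 2 The nilpotent variety of a symmetric quiver · 3 Consequences of very stability · Appendix: General representations of quivers · References

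# Introduction

A general representation of a quiver is understood through the Euler form. Kac [K] found its decomposition and Schofield [S] found its subrepresentations. Derksen and Weyman [DW1] deduced the inequalities for the weights of semi-invariants, and with them the saturation theorem for $GL_n$.

Symmetric quivers were introduced in [DW2] to treat the other classical groups in the same way. Aragona [A] studied their semi-invariants in finite and tame type, and their generic decompositions in tame type. He also proposed extending to them the connection with cluster algebras. Sam [Sa] proved that Pfaffians span the semi-invariants of every symmetric quiver without oriented cycles. For the star-shaped quivers with relations attached to tensor products, he obtained the saturation factor $2$. Saturation for $Spin(2n)$ is the subject of the recent preprint [O].

A spanning theorem does not say which weights occur. For that one needs the analogue of the theory of Kac and Schofield. The difficulty is that symmetric representations fill only about half of the dimensions of the representation space, so a statement about general representations says nothing about them a priori. We show that in many cases the ordinary theory nevertheless applies unchanged.

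We allow each fixed vertex and each fixed arrow to carry either a symmetric form (sign $s=1$) or a skew-symmetric form (sign $s=-1$). For a symmetric dimension vector $\beta$ we put

$$
\Delta(\beta)=\sum_{\substack{\sigma a=a\\ s(a)=-1}}\beta(ta)\;+\;\frac12\sum_{\substack{\sigma x=x\\ s(x)=-1}}\beta(x).
$$

Thus $\Delta$ vanishes identically in the following cases:

- orthogonal representations, when $\sigma$ fixes no arrow;
- symplectic representations, when $\sigma$ fixes no vertex;
- every symmetric quiver, when all signs are $1$.

Let $\mathcal N(W)$ be the cone of those $\xi\in\operatorname{Ext}^1_Q(W,W)^*$ for which $(W,\xi)$ is a nilpotent module over the preprojective algebra. We call $W$ *very stable* if $\mathcal N(W)=0$.

**Theorem 1.** *Let $(Q,\sigma)$ be a symmetric quiver without oriented cycles, with any signs, and let $W$ be a general symmetric representation of dimension $\beta$. Then*

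$$\dim\mathcal N(W)\le\Delta(\beta).$$

*In particular $\dim\operatorname{Ext}^1_Q(I,W/I)\le\Delta(\beta)$ for every subrepresentation $I\subset W$, and $W$ is very stable if $\Delta(\beta)=0$.*

We write $\gamma\hookrightarrow\beta$ if every ordinary representation of dimension $\beta$ has a subrepresentation of dimension $\gamma$. We write $\operatorname{ext}(\alpha,\beta)$ for the general value of $\dim\operatorname{Ext}^1_Q$ on ordinary representations. Both are computed by Schofield's recursion.

**Theorem 2.** *Suppose $\Delta(\beta)=0$, and let $W$ be a general symmetric representation of dimension $\beta$.*

*(i) The quiver Grassmannian $Gr_\gamma(W)$ is nonempty if and only if $\gamma\hookrightarrow\beta$. It is then smooth of pure dimension $\langle\gamma,\beta-\gamma\rangle$. Over $\mathbb C$, every variety of flags of subrepresentations of $W$ is diffeomorphic to the corresponding variety for a general ordinary representation.*

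*(ii) $W$ is a direct sum of bricks whose dimension vectors form Kac's canonical decomposition of $\beta$. In particular $W$ is a brick if and only if $\beta$ is a Schur root.*

*(iii) For every $\alpha$ and a general $V\in Rep(Q,\alpha)$, we have $\dim\operatorname{Ext}^1_Q(V,W)=\operatorname{ext}(\alpha,\beta)$.*

The Caldero–Chapoton character [CC] depends only on the dimension vector and the Euler characteristics of quiver Grassmannians. So by (i), the character of $W$ is the generic variable of [Du] attached to $\beta$.

In the next statement $SI$ and $SSI$ denote ordinary and symmetric semi-invariants. The weight $\tilde\theta$ is the extension of a symmetric-quiver weight $\theta$ to all vertices with $\tilde\theta(\sigma x)=-\tilde\theta(x)$.

**Theorem 3.** *Suppose that $\Delta(\beta)=0$, or that all entries of $\beta$ are even. Then every nonzero weight space of $SI(Q,\beta)$ contains a determinant $c^V$ which is not identically zero on symmetric representations. For every $\theta$ the following are equivalent:*

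*(a) $SSI(Q,\beta)_{N\theta}\neq0$ for some $N\ge1$;*

*(b) $\tilde\theta(\gamma)\le0$ for all $\gamma\hookrightarrow\beta$;*

*(c) $SI(Q,\beta)_{\tilde\theta}\ne0$;*

*(d) $SSI(Q,\beta)_{2\theta}\ne0$.*

The even case is elementary. The substance of the theorem is the case of arbitrary $\beta$ with $\Delta(\beta)=0$.

The closest earlier results are those of Belkale and Kumar [BK] and Sottile [So]. They show that general isotropic flags, in a symplectic space or an odd-dimensional orthogonal space, behave like general flags in the Schubert calculus of ordinary Grassmannians. Their proofs use osculating flags of the rational normal curve, a tool not available for an arbitrary quiver. Our theorems extend this phenomenon to arbitrary quivers and to flags of subrepresentations of any length. They do not contain the results of [BK] and [So], because isotropic flags involve relations.

The results have two limits, both illustrated in Section 1.3. When $\Delta(\beta)>0$, Theorems 2 and 3 can fail, and we have only the bound of Theorem 1 and the even case of Theorem 3. The factor $2$ cannot be removed, and we do not determine the weight semigroup exactly.

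The proof has two steps. First, generic smoothness forces every element of $\mathcal N(W)$ to have the symmetry opposite to that of $W$. Next, we bound the dimension of the variety of such pairs $(W,\xi)$ by removing the socle at one vertex at a time. This induction adapts a standard argument for Lusztig's nilpotent variety [Lu]. The name *very stable* comes from the analogous notion for vector bundles [La].

Chapter 1 fixes the notation, interprets $\mathcal N(W)$ in terms of flags and gives examples. Chapter 2 proves Theorem 1, and Chapter 3 deduces Theorems 2 and 3. The appendix lists the results quoted from the literature.

# Chapter 1. Main results

## 1.1 Symmetric quivers

The field $\mathbb K$ is algebraically closed of characteristic $0$. The quiver $Q=(Q_0,Q_1)$ is finite and has no oriented cycles. An arrow $a$ goes from $ta$ to $ha$, and the Euler form is

$$\langle\alpha,\beta\rangle=\sum_x\alpha(x)\beta(x)-\sum_a\alpha(ta)\beta(ha).$$

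**Definition 1.1.** A *symmetric quiver* is a quiver with an involution $\sigma$ of $Q_0$ and of $Q_1$ such that $t\sigma a=\sigma ha$, and such that every arrow from a vertex $x$ to $\sigma x$ is fixed. We also fix signs $s(x),s(a)\in\{\pm1\}$ on the fixed vertices and arrows, as in [Sh].

Write $Q_i=Q_i^+\sqcup Q_i^\sigma\sqcup\sigma Q_i^+$ for $i=0,1$, where $Q_i^\sigma$ is the fixed set. No arrow $a$ joins two fixed vertices, since $a$ and $\sigma a$ would form a cycle. Hence we may choose $Q_1^+$ to contain all arrows whose head is fixed.

A dimension vector $\beta$ is *symmetric* if $\beta\circ\sigma=\beta$ and $\beta(x)$ is even whenever $s(x)=-1$. Choose spaces $W_x$ of dimension $\beta(x)$ and perfect pairings $(\,,):W_x\times W_{\sigma x}\to\mathbb K$. We require $(w,w')=(w',w)$ if $x\neq\sigma x$, and $(w,w')=s(x)(w',w)$ if $x=\sigma x$.

The adjoint of $f:W_x\to W_y$ is the map $f^\dagger:W_{\sigma y}\to W_{\sigma x}$ defined by $(fw,w')=(w,f^\dagger w')$. Note that $f^{\dagger\dagger}=\pm f$.

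**Definition 1.2.** Let $Rep=Rep(Q,\beta)=\bigoplus_a\operatorname{Hom}(W_{ta},W_{ha})$. The subspace $SRep(\beta)$ of *symmetric representations* is given by

$$
W_{\sigma a}=W_a^\dagger\quad(a\in Q_1^+),\qquad W_a=s(a)W_a^\dagger\quad(a\in Q_1^\sigma).
$$

It is stable under the group of graded isometries

$$
G=\prod_{x\in Q_0^+}GL(W_x)\times\prod_{s(x)=1}O(W_x)\times\prod_{s(x)=-1}Sp(W_x).
$$

The orthogonal representations of [DW2] and [A] correspond to $s(x)=1$, $s(a)=-1$. The symplectic ones correspond to $s(x)=-1$, $s(a)=1$. The conventions there differ from ours only by the signs of the maps on some non-fixed arrows, which affects none of our statements.

For $\theta\in\mathbb Z^{Q_0}$, the space $SI(Q,\beta)_\theta$ consists of the polynomials on $Rep$ such that

$$f(gW)=\prod_{x\in Q_0}\det(g_x)^{-\theta(x)}f(W)\qquad\text{for all } g\in\prod_xGL(W_x).$$

For $\theta\in\mathbb Z^{Q_0^+}$, the space $SSI(Q,\beta)_\theta$ is defined in the same way on $SRep(\beta)$, with the product over $Q_0^+$ and with $g$ in the identity component $G^\circ$.

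We extend $\theta\in\mathbb Z^{Q_0^+}$ to $\tilde\theta\in\mathbb Z^{Q_0}$ by $\tilde\theta(\sigma x)=-\tilde\theta(x)$, and write $\tilde\theta(\gamma)=\sum_x\tilde\theta(x)\gamma(x)$. Since $\det g_{\sigma x}=(\det g_x)^{-1}$ on $G$, restriction maps $SI(Q,\beta)_{\tilde\theta}$ to $SSI(Q,\beta)_{2\theta}$.

## 1.2 Very stable representations

This section does not use $\sigma$. Put $\mathfrak{gl}=\bigoplus_x\operatorname{End}(W_x)$ and

$$
d_W:\mathfrak{gl}\to Rep,\qquad d_W(\varphi)_a=\varphi_{ha}W_a-W_a\varphi_{ta}.
$$

We identify $Rep^*$ with $\bigoplus_a\operatorname{Hom}(W_{ha},W_{ta})$ by the pairing $\sum_a\operatorname{tr}(\xi_aW_a)$. Then $\xi$ annihilates the image of $d_W$ if and only if

$$
\mu_x(W,\xi):=\sum_{ha=x}W_a\xi_a-\sum_{ta=x}\xi_aW_a=0\qquad\text{for all }x.
$$

These $\xi$ form $\operatorname{Ext}^1_Q(W,W)^*$.

We call the $W_a$ and $\xi_a$ the *structure maps* of the pair $(W,\xi)$. The pair is *nilpotent* if all sufficiently long compositions of structure maps vanish. So

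$$
\mathcal N(W)=\{\xi:\ \mu(W,\xi)=0\text{ and }(W,\xi)\text{ is nilpotent}\},
$$

which is a closed cone.

For a flag $I=(0=I_0\subset\dots\subset I_k=\bigoplus_xW_x)$ of graded subspaces, let $Rep_I\subset Rep$ be the space of representations preserving $I$. For $W\in Rep_I$, let

$$
C(W,I)=\big(Rep_I+d_W(\mathfrak{gl})\big)^\perp\subset Rep^*.
$$

If the flag has a single intermediate term, again written $I$, then $C(W,I)=\operatorname{Ext}^1_Q(I,W/I)^*$ by (A.1).

**Lemma 1.3.** *$\mathcal N(W)$ is the union of the spaces $C(W,I)$, taken over all flags $I$ of subrepresentations of $W$.*

*Proof.* The annihilator of $Rep_I$ consists of the $\xi$ with $\xi I_j\subset I_{j-1}$ for all $j$.

Let $\xi\in C(W,I)$. A nonzero composition of structure maps contains fewer than $k$ factors $\xi_a$. It has fewer than $|Q_0|$ consecutive factors $W_a$, because $Q$ has no oriented cycles. So the pair is nilpotent.

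Conversely, let $\xi\in\mathcal N(W)$, and let $I_j$ be the graded subspace killed by all compositions of length $j$. Every structure map sends $I_j$ into $I_{j-1}$. Hence $W\in Rep_I$ and $\xi\in C(W,I)$. $\Box$

For a fixed type of flag, let $Z=\{(W,I):W\in Rep_I\}$. It is a homogeneous vector bundle over a product of flag varieties, so it is smooth. The projection $p:Z\to Rep$ is proper.

**Lemma 1.4.** *The very stable representations form a dense open subset $U\subset Rep$. For every type of flag, $p$ is smooth and proper over $U$.*

*Proof.* The differential of $p$ at $(W,I)$ has image $Rep_I+d_W(\mathfrak{gl})$. By Lemma 1.3, the complement of $U$ is therefore the union of the sets of critical values of the maps $p$. It is enough to take strictly increasing flags, and these have finitely many types. Each set of critical values is closed by properness, and is not dense by generic smoothness. $\Box$

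Theorem 1 says that $SRep(\beta)$ meets $U$ when $\Delta(\beta)=0$.

## 1.3 Examples

**Example 1.5.** Take a single fixed arrow $a:x\to\sigma x$ with $s(a)=-1$, and $\beta=(1,1)$. Then $SRep(\beta)=0$ and $\Delta(\beta)=1$. The subrepresentation $I$ of dimension $(1,0)$ has $\dim\operatorname{Ext}^1_Q(I,W/I)=1$. The semi-invariant $W_a$ restricts to zero.

**Example 1.6.** Take $x\to y\to\sigma x$ with $s(y)=-1$, and $\beta=(1,2,1)$, so that $\Delta(\beta)=1$. In a symmetric representation the composition of the two arrows is a skew form on a line, hence zero. So there is a subrepresentation of dimension $(1,1,0)$, although $\langle(1,1,0),(0,1,1)\rangle=-1$. The semi-invariant given by the composition restricts to zero.

In both examples the bound of Theorem 1 is attained, and the conclusions of Theorem 2 and the first assertion of Theorem 3 fail.

**Example 1.7.** Take vertices $x_i,\sigma x_i$ for $i=1,2,3$, arrows $x_i\to\sigma x_j$ for $i\ne j$, and $\beta=1$ everywhere. Here $\Delta=0$. The coordinates on $SRep(\beta)$ have weights $(1,1,0)$, $(1,0,1)$ and $(0,1,1)$. So $(2,2,2)$ is a weight and $(1,1,1)$ is not. The factor $2$ in Theorem 3 is necessary.

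# Chapter 2. The nilpotent variety of a symmetric quiver

The annihilator of $SRep(\beta)$ in $Rep^*$ consists of the $\xi$ with the opposite symmetry:

$$
\xi_{\sigma a}=-\xi_a^\dagger\quad(a\in Q_1^+),\qquad \xi_a=-s(a)\xi_a^\dagger\quad(a\in Q_1^\sigma).
\tag{2.1}
$$

Put

$$
\Lambda(\beta)=\{(W,\xi):\ W\in SRep(\beta),\ \xi\in\mathcal N(W),\ \xi\text{ satisfies (2.1)}\}.
$$

**Proposition 2.1.** $\dim\Lambda(\beta)\le\dim SRep(\beta)+\Delta(\beta)$.

We argue by induction on $\sum_x\beta(x)$, the case $\beta=0$ being trivial.

Let $(W,\xi)\in\Lambda(\beta)$. Call a graded subspace a *submodule* if all structure maps preserve it. The adjoint of a structure map is again a structure map, up to sign. So if $S$ is a submodule, then so is $S^\perp$. The subquotient $S^\perp/(S\cap S^\perp)$ inherits perfect pairings and defines a point of $\Lambda(\beta')$, where $\beta'$ is its dimension vector.

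For a vertex $y$, put $E_y=\bigoplus_{ta=y}W_{ha}\oplus\bigoplus_{ha=y}W_{ta}$. Collect the structure maps leaving and entering $y$ into

$$
\mathrm{out}_y=\big((W_a)_{ta=y},(\xi_a)_{ha=y}\big):W_y\to E_y,\qquad
\mathrm{in}_y=\big((-\xi_a)_{ta=y},(W_a)_{ha=y}\big):E_y\to W_y.
$$

Then $\mu_y=\mathrm{in}_y\circ\mathrm{out}_y$, and $S=\ker\mathrm{out}_y$ is a submodule concentrated at $y$.

If $\beta\neq0$, nilpotency gives $S\ne0$ for some $y$. It therefore suffices to bound the dimension of the locus where $S$ is nonzero and lies in a given $G$-orbit of subspaces of $W_y$. There are finitely many such loci. We treat the two kinds of vertices separately.

## 2.1 Removing the socle at a non-fixed vertex

Suppose $y\ne\sigma y$. Let $c=\dim S\geq 1$ and $m=\beta(y)-c$. The choice of $S$ depends on $cm$ parameters.

Fix $S$ and a splitting $W_y=S\oplus W'_y$, with dual splitting $W_{\sigma y}=S^*\oplus W'_{\sigma y}$. Here $W'_{\sigma y}$ is the annihilator of $S$. The subquotient $S^\perp/S$ is a point $(W',\xi')\in\Lambda(\beta')$, where $\beta'(y)=\beta'(\sigma y)=m$ and the other entries are unchanged.

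Let $E'_y\subset E_y$ and $\mathrm{out}'_y:W'_y\to E'_y$ refer to $(W',\xi')$. Since $S^\perp$ is a submodule containing $W_y$, the map $\mathrm{out}_y$ takes values in $E'_y$. Hence $\mathrm{out}'_y$ is the restriction of $\mathrm{out}_y$ to $W'_y$, and it is injective.

Let $k$ be the number of arrows joining $y$ and $\sigma y$. They are all fixed. Let $k_-$ be the number of those with sign $-1$.

All structure maps vanish on $S$, and dually they have no component with values in $S^*$. By the symmetry conditions, $(W,\xi)$ is therefore determined by $(W',\xi')$ together with the following data.

1. The component $e:E'_y\to S$ of $\mathrm{in}_y$. Its adjoint gives the components from $S^*$ to the spaces of $W'$.
2. For each of the $k$ joining arrows, the block $S^*\to S$ of whichever of $W_a,\xi_a$ goes from $\sigma y$ to $y$. This block is symmetric or skew-symmetric, so it depends on at most $\binom{c+1}2$ parameters.

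The component $W'_y\to S$ of the equation $\mu_y=0$ reads $e\circ\mathrm{out}'_y=0$. As $\mathrm{out}'_y$ is injective, $e$ lies in a vector space of dimension $c(\dim E'_y-m)$. Adding the $cm$ parameters for $S$, our locus has dimension at most

$$
\dim\Lambda(\beta')+c\dim E'_y+k\binom{c+1}2.
\tag{2.2}
$$

We compare this with the change in $\dim SRep$. An arrow between $y$ and a vertex $z\ne\sigma y$ contributes $c\beta(z)$, together with its image under $\sigma$. A joining arrow contributes $cm+\binom{c+1}2$ if its sign is $1$, and $c$ less if its sign is $-1$. Hence

$$
\dim SRep(\beta)-\dim SRep(\beta')=c\dim E'_y+k\binom{c+1}2-k_-c.
$$

Also $\Delta(\beta)-\Delta(\beta')=k_-c$. By induction, (2.2) is at most $\dim SRep(\beta)+\Delta(\beta)$.

## 2.2 Removing the socle at a fixed vertex

Suppose $y=\sigma y$, and write $\epsilon=s(y)$. The arrows leaving $y$ are the $\sigma a$ with $ha=y$, and these $a$ lie in $Q_1^+$.

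Put $F=\bigoplus_{ha=y}W_{ta}$ and $f=\dim F$, so that $E_y=F^*\oplus F$. Collect the $W_a$ with $ha=y$ into $A:F\to W_y$, and the corresponding $\xi_a$ into $B:W_y\to F$. The symmetry conditions give

$$
\mathrm{out}_y=(A^\dagger,B),\qquad \mu_y=AB+B^\dagger A^\dagger.
$$

In particular $\mathrm{out}_y$ determines all structure maps incident with $y$. Moreover

$$
(\mu_yw,w')=(Bw,A^\dagger w')+\epsilon\,(Bw',A^\dagger w).
$$

So $\mu_y=0$ means that the image of $\mathrm{out}_y$ is isotropic for the standard nondegenerate $\epsilon$-symmetric form on $F^*\oplus F$.

In the rest of this section, orthogonal complements are taken in $W_y$. Let $S_0=S\cap S^\perp$ and $W'_y=S^\perp/S_0$, and put

$$
c=\dim S_0,\qquad d=\dim S/S_0,\qquad m=\dim W'_y.
$$

Then $\beta(y)=m+2c+d$. The subquotient is a point $(W',\xi')\in\Lambda(\beta')$, where $\beta'(y)=m$ and the other entries are unchanged.

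To choose $S$, we first choose the isotropic subspace $S_0$, and then a nondegenerate $d$-dimensional subspace of $S_0^\perp/S_0$. The number of parameters is

$$
c(m+d)+\frac{c(c-\epsilon)}2+dm.
\tag{2.3}
$$

Fix $S$ and $(W',\xi')$. The pair $(W,\xi)$ is determined by the injection $W_y/S\to E_y$ induced by $\mathrm{out}_y$. Its image is isotropic of dimension $m+c$, so

$$
m+c\le f.
\tag{2.4}
$$

This injection extends $\mathrm{out}'_y$, which is given on the subspace $(S+S^\perp)/S\cong W'_y$ of codimension $c$. We extend it one basis vector at a time.

The $j$-th new vector must be orthogonal to an isotropic subspace of dimension $m+j-1<f$. If $\epsilon=1$ it must also be isotropic. This is one further nontrivial equation, since that subspace is not maximal isotropic. Summing over $j=1,\dots,c$, the extension depends on at most

$$
c(2f-m)-\frac{c(c+\epsilon)}2
\tag{2.5}
$$

parameters.

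By (2.4), the sum of (2.3) and (2.5) satisfies

$$
2fc+d(m+c)-\epsilon c\;\le\; f(2c+d)-\epsilon c.
$$

Now $f(2c+d)=\dim SRep(\beta)-\dim SRep(\beta')$. If $\epsilon=1$, then $-\epsilon c\le0=\Delta(\beta)-\Delta(\beta')$. If $\epsilon=-1$, then $-\epsilon c=c\le(2c+d)/2=\Delta(\beta)-\Delta(\beta')$.

In both cases induction bounds the dimension of our locus by $\dim SRep(\beta)+\Delta(\beta)$. This completes the proof of Proposition 2.1. $\Box$

## 2.3 End of the proof of Theorem 1

**Lemma 2.2.** *For a general $W\in SRep(\beta)$, every $\xi\in\mathcal N(W)$ satisfies (2.1).*

*Proof.* The group $G$ has finitely many orbits on strictly increasing flags of graded subspaces. At a pair of non-fixed vertices this is the Bruhat decomposition for two flags in $W_x$. At a fixed vertex it is (A.5).

For such an orbit $\mathcal O$, let

$$
Z_{\mathcal O}=\{(W,I)\in SRep(\beta)\times\mathcal O:\ W\in Rep_I\}.
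$$

This is a homogeneous vector bundle over $\mathcal O$, hence smooth. The differential of $Z_{\mathcal O}\to SRep(\beta)$ at $(W,I)$ has image

$$(SRep(\beta)\cap Rep_I)+d_W(\operatorname{Lie}G).$$

By generic smoothness, there is a dense open subset of $SRep(\beta)$ over which all these differentials are surjective, for all the orbits at once. For $W$ in this subset and every flag $I$ of subrepresentations of $W$, we obtain

$$
SRep(\beta)\subset Rep_I+d_W(\mathfrak{gl}).
$$

So $C(W,I)$ annihilates $SRep(\beta)$, and Lemma 1.3 gives the claim. $\Box$

*Proof of Theorem 1.* By Lemma 2.2, the fibre of $\Lambda(\beta)\to SRep(\beta)$ over a general $W$ is the whole of $\mathcal N(W)$. By Proposition 2.1, a general fibre has dimension at most $\Delta(\beta)$.

Each space $\operatorname{Ext}^1_Q(I,W/I)^*$ is a linear subspace of $\mathcal N(W)$, so it satisfies the same bound. If $\Delta(\beta)=0$, then $\mathcal N(W)$ is a cone of dimension $0$, hence equal to $0$. $\Box$

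# Chapter 3. Consequences of very stability

By Theorem 1, it is enough to prove the three assertions of Theorem 2 for an arbitrary very stable $W\in Rep(Q,\beta)$.

## 3.1 Subrepresentations

*Proof of Theorem 2(i).* Fix a type of flag. By Lemma 1.4, the map $p:p^{-1}(U)\to U$ is smooth and proper. Its image is open and closed in the irreducible variety $U$. So either all its fibres are empty, or all are nonempty and smooth of dimension $\dim Z-\dim Rep$.

For subrepresentations of dimension $\gamma$, this dimension is $\langle\gamma,\beta-\gamma\rangle$. By properness, the fibres are nonempty exactly when $p$ is surjective onto $Rep$, that is, when $\gamma\hookrightarrow\beta$.

Over $\mathbb C$, all fibres over $U$ are diffeomorphic by Ehresmann's theorem. $\Box$

## 3.2 The generic decomposition

The choice of an endomorphism of minimal rank in the next proof is a classical device of Ringel.

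**Lemma 3.1.** *An indecomposable very stable representation $W$ is a brick.*

*Proof.* Suppose not. Choose a nonzero noninvertible endomorphism $\varphi$ of minimal rank. It is nilpotent because $W$ is indecomposable, so $\varphi^2=0$ by minimality. Put

$$X=\operatorname{im}\varphi,\qquad L=\ker\varphi\supset X,\qquad M=L/X.$$

Then $W/L\cong X$.

The representation $X$ is a brick. Indeed, a nonzero noninvertible endomorphism of $X$ would give a nonzero composition $W\to X\to X\to W$ of smaller rank than $\varphi$.

Very stability gives $\operatorname{Ext}^1_Q(X,W/X)=0$. Since $X$ is a quotient of $W/X$ and $\mathbb KQ$ is hereditary, it follows that $\operatorname{Ext}^1_Q(X,X)=0$.

Now use the flag $I=(X\subset L\subset W)$, and let $\mathfrak p\subset\mathfrak{gl}$ be its stabilizer. By Lemma 1.3, the map

$$
\mathfrak{gl}/\mathfrak p\longrightarrow Rep/Rep_I
$$

induced by $d_W$ is surjective. In this two-term complex, the maps sending $X$ into $L$ form a subcomplex. It is the direct sum of the complexes (A.1) for the pairs $(X,M)$ and $(M,W/L)$. The quotient is the complex (A.1) for $(X,W/L)$. The long exact sequence therefore gives a surjection

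$$
\mathbb K\cong\operatorname{Hom}_Q(X,W/L)\longrightarrow\operatorname{Ext}^1_Q(X,M)\oplus\operatorname{Ext}^1_Q(M,X).
$$

So one of the two summands on the right vanishes.

If $\operatorname{Ext}^1_Q(X,M)=0$, then $\operatorname{Ext}^1_Q(W/L,L)=0$, and $L$ is a direct summand of $W$. If $\operatorname{Ext}^1_Q(M,X)=0$, then $\operatorname{Ext}^1_Q(W/X,X)=0$, and $X$ is a direct summand. Both contradict indecomposability. $\Box$

*Proof of Theorem 2(ii).* Write $W=\bigoplus_jW^j$ with each $W^j$ indecomposable. An element of $\mathcal N(W^j)$ extends by zero to an element of $\mathcal N(W)$. So each $W^j$ is very stable, and is a brick by Lemma 3.1.

For $j\neq l$, the space $\operatorname{Ext}^1_Q(W^j,W^l)$ is a direct summand of $\operatorname{Ext}^1_Q(W^j,W/W^j)=0$. By (A.2), the dimension vectors of the $W^j$ form the canonical decomposition. $\Box$

## 3.3 Semi-invariants

The following dimension count is Schofield's [S], with one of the two representations held fixed.

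*Proof of Theorem 2(iii).* For a dimension vector $\gamma$, let $H_\gamma$ be the variety of pairs $(V,u)$, where $V\in Rep(Q,\alpha)$ and $u:V\to W$ is a morphism whose image has dimension $\gamma$. We construct such a pair in three steps.

1. Choose the image $I\in Gr_\gamma(W)$. By part (i), this requires $\gamma\hookrightarrow\beta$ and gives $\langle\gamma,\beta-\gamma\rangle$ parameters.
2. Choose surjections $u_x:\mathbb K^{\alpha(x)}\to I_x$. This gives $\sum_x\alpha(x)\gamma(x)$ parameters.
3. Choose maps $V_a$ with $u_{ha}V_a=W_au_{ta}$. This gives $\sum_a\alpha(ta)(\alpha(ha)-\gamma(ha))$ parameters.

Thus, when $H_\gamma$ is nonempty,

$$
\dim H_\gamma=\dim Rep(Q,\alpha)+\langle\alpha,\gamma\rangle+\langle\gamma,\beta-\gamma\rangle.
$$

For a general $V$, the space $\operatorname{Hom}_Q(V,W)$ is the union of the fibres of those $H_\gamma$ that dominate $Rep(Q,\alpha)$. For one such $\gamma$ we therefore have

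$$\dim\operatorname{Hom}_Q(V,W)\le\langle\alpha,\gamma\rangle+\langle\gamma,\beta-\gamma\rangle.$$

Subtracting $\langle\alpha,\beta\rangle$ gives

$$
\dim\operatorname{Ext}^1_Q(V,W)\le-\langle\alpha-\gamma,\beta-\gamma\rangle.
\tag{3.1}
$$

Dominance implies $\alpha-\gamma\hookrightarrow\alpha$, and we also have $\gamma\hookrightarrow\beta$. So any representations $V_1,W_1$ of dimensions $\alpha,\beta$ have a subrepresentation $V_2\subset V_1$ of dimension $\alpha-\gamma$ and a quotient $W_2$ of $W_1$ of dimension $\beta-\gamma$.

The space $\operatorname{Ext}^1_Q(V_1,W_1)$ surjects onto $\operatorname{Ext}^1_Q(V_2,W_2)$, whose dimension is at least the right side of (3.1). Hence $\dim\operatorname{Ext}^1_Q(V,W)\le\operatorname{ext}(\alpha,\beta)$. The reverse inequality holds by semicontinuity. $\Box$

*Proof of Theorem 3.* By (A.4), a nonzero weight space of $SI(Q,\beta)$ contains a nonzero determinant $c^V$. Its dimension vector $\alpha=\underline{\dim}\,V$ satisfies $\langle\alpha,\beta\rangle=0$ and $\operatorname{ext}(\alpha,\beta)=0$. All determinants with this $\alpha$ lie in the same weight space.

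If $\Delta(\beta)=0$, Theorem 2(iii) gives $c^V(W)\ne0$ for a general symmetric $W$ and a general $V$ of dimension $\alpha$.

Suppose instead that $\beta=2\beta'$. By (A.3), $\operatorname{ext}(\alpha,\beta')=0$. Split $\bigoplus_xW_x$ into two complementary isotropic graded subspaces $P,P'$ of dimension $\beta'$. A symmetric representation preserving both is determined by an arbitrary representation on $P$. The resulting representation on $P'$ is obtained by taking adjoints, up to signs, and this is a linear isomorphism $Rep(Q,\beta')\to Rep(Q,\beta')$. So, for a general $V$, we can arrange that $\operatorname{Ext}^1_Q(V,P)$ and $\operatorname{Ext}^1_Q(V,P')$ both vanish. Then $c^V(P\oplus P')\neq0$.

This proves the first assertion, and with it (c)$\Rightarrow$(d). The implication (d)$\Rightarrow$(a) is trivial. Since $\tilde\theta(\beta)=0$, the implication (b)$\Rightarrow$(c) follows from (A.4).

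It remains to prove (a)$\Rightarrow$(b). Choose $h\in SSI(Q,\beta)_{N\theta}$ and a symmetric $W$ with $h(W)\ne0$. Let $\gamma\hookrightarrow\beta$, and let $I\subset W$ be a subrepresentation of dimension $\gamma$. Then $I^\perp$, $R=I\cap I^\perp$ and $R^\perp=I+I^\perp$ are subrepresentations.

Write $\tilde\theta(J)$ for $\tilde\theta(\underline{\dim}\,J)$. For every graded subspace $J$ we have $\tilde\theta(J^\perp)=\tilde\theta(J)$. Together with

$$\tilde\theta(I)+\tilde\theta(I^\perp)=\tilde\theta(R)+\tilde\theta(R^\perp),$$

this gives $\tilde\theta(\gamma)=\tilde\theta(R)$.

Choose an isotropic graded subspace $R'$ dual to $R$. Let $\lambda(t)\in G^\circ$ act as $t$ on $R$, as $1$ on $(R\oplus R')^\perp$, and as $t^{-1}$ on $R'$. Since $R$ and $R^\perp$ are subrepresentations, $\lambda(t)W$ has a limit as $t\to0$. On the other hand,

$$
h(\lambda(t)W)=t^{-N\tilde\theta(R)}h(W).
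$$

Hence $\tilde\theta(\gamma)=\tilde\theta(R)\le0$. $\Box$

# Appendix. General representations of quivers

**(A.1)** For representations $V$ and $W$, the map

$$
\bigoplus_x\operatorname{Hom}(V_x,W_x)\to\bigoplus_a\operatorname{Hom}(V_{ta},W_{ha}),\qquad
\varphi\mapsto(\varphi_{ha}V_a-W_a\varphi_{ta})_a,
$$

has kernel $\operatorname{Hom}_Q(V,W)$ and cokernel $\operatorname{Ext}^1_Q(V,W)$ [R]. When $\langle\underline{\dim}\,V,\underline{\dim}\,W\rangle=0$, its determinant is $c^V(W)$. This is a semi-invariant in $W$ of weight $\langle\underline{\dim}\,V,\cdot\rangle$.

**(A.2)** A *brick* is a representation with endomorphism ring $\mathbb K$, and a *Schur root* is the dimension vector of a brick. The *canonical decomposition* of $\beta$ lists the dimension vectors of the indecomposable summands of a general representation. A decomposition $\beta=\sum_j\beta_j$ is canonical if and only if the $\beta_j$ are Schur roots and $\operatorname{ext}(\beta_j,\beta_l)=0$ for $j\ne l$ [K].

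**(A.3)** One has $\gamma\hookrightarrow\beta$ if and only if $\operatorname{ext}(\gamma,\beta-\gamma)=0$. Moreover

$$\operatorname{ext}(\alpha,\beta)=\max_{\alpha'\hookrightarrow\alpha}\big(-\langle\alpha',\beta\rangle\big).$$

These two statements form Schofield's recursion [S].

**(A.4)** The ring $SI(Q,\beta)$ is spanned by the determinants $c^V$. One has $SI(Q,\beta)_\theta\ne0$ if and only if $\theta(\beta)=0$ and $\theta(\gamma)\le0$ for all $\gamma\hookrightarrow\beta$ [DW1].

**(A.5)** The fixed subgroup of an involution of a reductive group has finitely many orbits on every flag variety of that group [Sp]. We use this for $O_n$ and $Sp_n$ in $GL_n$.

# References

[A] R. Aragona, *Semi-invariants of symmetric quivers*, arXiv:1006.4378.

[BK] P. Belkale, S. Kumar, *Eigencone, saturation and Horn problems for symplectic and odd orthogonal groups*, J. Algebraic Geom. 19 (2010), 199–242.

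[CC] P. Caldero, F. Chapoton, *Cluster algebras as Hall algebras of quiver representations*, Comment. Math. Helv. 81 (2006), 595–616.

[Du] G. Dupont, *Generic variables in acyclic cluster algebras*, J. Pure Appl. Algebra 215 (2011), 628–641.

[DW1] H. Derksen, J. Weyman, *Semi-invariants of quivers and saturation for Littlewood–Richardson coefficients*, J. Amer. Math. Soc. 13 (2000), 467–479.

[DW2] H. Derksen, J. Weyman, *Generalized quivers associated to reductive groups*, Colloq. Math. 94 (2002), 151–173.

[K] V. G. Kac, *Infinite root systems, representations of graphs and invariant theory II*, J. Algebra 78 (1982), 141–162.

[La] G. Laumon, *Un analogue global du cône nilpotent*, Duke Math. J. 57 (1988), 647–671.

[Lu] G. Lusztig, *Quivers, perverse sheaves, and quantized enveloping algebras*, J. Amer. Math. Soc. 4 (1991), 365–421.

[O] OpenAI, *Tensor saturation for even spin groups*, preprint, 2026, github.com/openai/math.

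[R] C. M. Ringel, *Representations of K-species and bimodules*, J. Algebra 41 (1976), 269–302.

[S] A. Schofield, *General representations of quivers*, Proc. London Math. Soc. 65 (1992), 46–64.

[Sa] S. V Sam, *Symmetric quivers, invariant theory, and saturation theorems for the classical groups*, Adv. Math. 229 (2012), 1104–1135.

[Sh] D. A. Shmelkin, *Signed quivers, symmetric quivers, and root systems*, arXiv:math/0309091.

[So] F. Sottile, *General isotropic flags are general (for Grassmannian Schubert calculus)*, J. Algebraic Geom. 19 (2010), 367–370.

[Sp] T. A. Springer, *Some results on algebraic groups with involutions*, Adv. Stud. Pure Math. 6 (1985), 525–543.
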